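\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newcommand{\st}{\mathrm{st}}
\newcommand{\VF}{\mathbf{VF}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\nn}{\mathfrak{n}}

\title{Algebraicity of $\mu$-stabilizers in ACVF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
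Let $G$ be a group definable in the valued field sort of ACVF, in any characteristic. We prove that for every standard type $p$, $\Stab^\mu(p)$ is definably isomorphic to a solvable linear algebraic group, of dimension $\dim(p)$ when $p$ is $\mu$-reduced. This answers a question of Ye, with no topological assumption on $G$. All these stabilizers are conjugate into a single connected solvable algebraic subgroup of $G$. For definable types that are not standard, we show that $\Stab^\mu(p)$ need not be definable.
\end{abstract}
\maketitle

\section{Introduction}
Peterzil and Steinhorn showed in \cite{PSte} that a curve going to infinity in an o-minimal group determines a one-dimensional definable subgroup. Peterzil and Starchenko \cite{PSta} identified this subgroup as the stabilizer of a type modulo the group $\mu$ of infinitesimals, and computed the dimension of such $\mu$-stabilizers for all definable types in o-minimal groups. The construction was then studied over $p$-adically closed fields by Johnson and Yao \cite{JY}, and for linear algebraic groups over trivially valued fields by Kamensky, Starchenko and Ye \cite{KSY}. For groups definable in an algebraically closed valued field $F$, the best result known to us is the following.

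\begin{fact}[{\cite[Theorem 1.2, Corollary 3.7]{Ye}}]\label{fact:ye}
Let $G\subseteq\VF^n$ be an $F$-definable group which is closed, and has continuous operations, in the valuation topology. Let $p\in S_G(F)$ be standard and unbounded. Then $\Stab^\mu(p)$ is definable. It is infinite and unbounded if $G$ is also $g$-closed with $g$-continuous operations. If $G$ is linear algebraic and $p$ is $\mu$-reduced, it is a solvable algebraic group of dimension $\dim(p)$.
\end{fact}

Ye asks in \cite[Question 4.3]{Ye} whether the dimension formula holds for every $G$, and whether $\Stab^\mu(p)$ is always algebraic. We answer both questions positively and remove the topological hypotheses.

We first explain the terms; precise definitions are in Section~\ref{sec:mu}. An extension $K$ of $F$ is ``standard'' if its bounded elements have standard parts in $F$, and a type is standard if it is realized in such an extension. We take $\mu$ to be the intersection of the $F$-definable subgroups of $G$ of full dimension. This makes sense for every $G$, and it is the usual infinitesimal neighborhood of the identity when the operations are continuous. We write $\dim_\mu(p)$ for the least dimension of a type that agrees with $p$ modulo $\mu$, so $p$ is ``$\mu$-reduced'' when $\dim_\mu(p)=\dim(p)$. Finally, we call an $F$-definable group \textbf{triangular} if it is $F$-definably isomorphic to a connected solvable linear algebraic group.

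\begin{thm}\label{thm:main}
Let $F$ be an algebraically closed valued field and let $G$ be any $F$-definable group in $\VF^n$. There is a triangular subgroup $B\leq G$ such that:
\begin{enumerate}
\item For every standard $p\in S_G(F)$, $\Stab^\mu(p)$ is conjugate in $G(F)$ to a Zariski closed subgroup of $B(F)$. In particular it is definable, and definably isomorphic to a solvable linear algebraic group.
\item For every standard $p\in S_G(F)$, $\dim\Stab^\mu(p)=\dim_\mu(p)$.
\item For every standard extension $K$ of $F$, $G(K)=\mu(K)\cdot G(F)\cdot B(K)$.
\item The identity components of the $\mu$-stabilizers of standard types are exactly the triangular subgroups of $G$. The group $B$ is unique up to conjugation.
\end{enumerate}
\end{thm}

In the setting of Fact~\ref{fact:ye} we obtain a Peterzil--Steinhorn theorem, with no assumption on the $g$-topology.

\begin{cor}\label{cor:main}
Suppose that $G$ is closed and has continuous operations in the valuation topology. Then $\Stab^\mu(p)$ is infinite and unbounded for every unbounded standard $p$. Moreover, $G=C\cdot B$ for a closed and bounded definable set $C$, and $G$ is unbounded if and only if it has a subgroup definably isomorphic to $\Ga$ or $\Gm$.
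\end{cor}

\begin{rmk}
Algebraicity can only hold up to definable isomorphism (Example~\ref{ex:scramble}), and ``standard'' cannot be weakened to ``definable''. The $\mu$-stabilizer of an unbounded definable type can be trivial (Example~\ref{ex:cone}). It can also fail to be definable (Example~\ref{ex:nondef}), which settles a point left open in \cite[Section 2.1]{Ye}.
\end{rmk}

The linear case of Fact~\ref{fact:ye}, which rests on \cite{KSY}, is an input to our proof. The difficulty in general is that the group configuration argument of Hrushovski and Pillay \cite{HP} identifies $G$ with an algebraic group only near the identity, whereas $\mu$-stabilizers are determined at infinity. We extend the local isomorphism to a global correspondence that respects $\mu$-stabilizers up to finite kernels. We then show that definable finite covers of connected solvable algebraic groups are algebraic.

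Global comparisons with algebraic groups were obtained for stably dominated groups in ACVF by Hrushovski and Rideau-Kikuchi \cite{HR}, and for definably compact semialgebraic groups, through locally definable covers, by Barriga \cite{Bar}. Subgroups playing the role of $B$ are known in o-minimal groups \cite[Fact 3.25]{PSta} and, by recent work of Pillay, Yao and Zhang, in $p$-adic groups \cite[Theorem C]{PYZ}. The $p$-adic proof uses Lie algebras in characteristic $0$. Ours does not use Lie theory.

Section~\ref{sec:mu} defines $\mu$ for an arbitrary definable group and treats algebraic groups. Section~\ref{sec:proof} deals with finite covers, constructs the correspondence and proves the main results. Section~\ref{sec:ex} contains the examples.

\section{\texorpdfstring{$\mu$}{mu}-types in ACVF}\label{sec:mu}
\subsection{Tame topology on definable sets}
\textbf{Throughout, $F$ is a model of ACVF, $\UU\succ F$ is a monster model, and $G$ is an $F$-definable group in the valued field sort $\VF$.} Definable sets lie in powers of $\VF$ and are identified with their $\UU$-points. Varieties are viewed as definable sets through affine charts, and topological terms refer to the valuation topology unless we say ``Zariski''. Algebraic groups are reduced and, unless stated otherwise, defined over $F$; see \cite{Mil} for their structure theory. We write $a\equiv b$ for $\tp(a/F)=\tp(b/F)$.

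Model-theoretic and field-theoretic algebraic closure agree on $\VF$. Dimension is the dimension of the Zariski closure. It is additive and definable in families, and finite sets in a definable family have bounded size \cite{vdD}. Since fields code finite sets, the quotient of a definable group by a finite normal subgroup is definable. A point $x$ of a $C$-definable set $X$ is \textbf{generic} over $C$ if $\dim(x/C)=\dim X$.

\begin{fact}[{see \cite{SW}}]\label{fact:top}
Let $X\neq\emptyset$ be $C$-definable and let $x\in X$ be generic over $C$. Then $\dim(\mathrm{cl}(X)\setminus X)<\dim X$. Every $C$-definable set containing $x$ contains a neighborhood of $x$ in $X$. Every $C$-definable function on $X$ is continuous at $x$. Every definable neighborhood of $x$ in $X$ has dimension $\dim X$.
\end{fact}

\subsection{Infinitesimal subgroups}
\begin{Def}
A definable subgroup of $G$ is \textbf{large} if it has dimension $\dim G$. We let $\mu=\mu_G$ be the intersection of the large $F$-definable subgroups of $G$.
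\end{Def}

If $G_1,G_2$ are large, so is $G_1\cap G_2$, because it is in definable bijection with each nonempty fiber of the multiplication $G_1\times G_2\to G$. Thus $\mu_G$ is a directed intersection, and $\mu_G=\mu_{G_1}$ for any large $F$-definable $G_1$. Clearly $G(F)$ normalizes $\mu_G$. A surjective $F$-definable homomorphism $G\to G'$ sends large subgroups to large subgroups, so by compactness the image of $\mu_G$ contains $\mu_{G'}$.

Let $A$ be an algebraic group. Embed an affine Zariski neighborhood $U$ of the identity $e$ in affine space, with $e=0$. Near $(e,e)$, the $i$-th coordinate of $xy^{-1}$ has the form $x_i-y_i+P_i(x,y)/Q(x,y)$, where $Q(0,0)=1$ and $P_i$ has no terms of degree less than $2$. Hence
\[A_\gamma=\{x\in U: v(x_i)\geq\gamma\text{ for all }i\}\]
is a subgroup for all sufficiently large $\gamma$. By Fact~\ref{fact:top} and translation, a definable subgroup of $A$ is large if and only if it is open. So $\mu_A$ is the intersection of the $F$-definable neighborhoods of $e$.

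\begin{fact}[{\cite[Proposition 3.1]{HP}}]\label{fact:HP}
Let $m=\dim G$. Over some small set $C\supseteq F$ there are a connected algebraic group $A$ of dimension $m$ and points $\hat a,\hat b,\hat c\in G\times A$ with the following properties. We have $\hat a\hat b=\hat c$ and $\dim(\hat a,\hat b/C)=2m$, and the two coordinates of each of $\hat a,\hat b,\hat c$ are interalgebraic over $C$.
\end{fact}

The next statement is the ACVF form of the local isomorphism theorem of \cite{HP}. We argue with infinitesimal neighborhoods, as in \cite{Mar}.

\begin{prop}\label{prop:local}
There are a connected algebraic group $A$ with $\dim A=\dim G$, a large $F$-definable subgroup $G_0\leq G$, and an $F$-definable injective homomorphism $\iota:G_0\to A$. Consequently $\iota(G_0)$ is open and $\iota(\mu_G)=\mu_A$.
\end{prop}
\begin{proof}
Take the data of Fact~\ref{fact:HP} and a small model $M$ containing them. For a tuple $x$ from $M$, choose a $C$-definable set $X$ in which $x$ is generic over $C$. Let $\nn(x)$ be the intersection of the $M$-definable neighborhoods of $x$ in $X$. By Fact~\ref{fact:top}, $\nn(x)$ does not depend on $X$ and consists of realizations of $\tp(x/C)$, and any $C$-definable function $f$ maps $\nn(x)$ into $\nn(f(x))$. If $x,y$ are independent over $C$, then $\nn(x,y)=\nn(x)\times\nn(y)$. As $\hat a,\hat b,\hat c$ are pairwise independent,
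\[\nn(\hat a)\nn(\hat b)\subseteq\nn(\hat c),\qquad \nn(\hat a)^{-1}\nn(\hat c)\subseteq\nn(\hat b),\qquad \nn(\hat c)\nn(\hat b)^{-1}\subseteq\nn(\hat a).\]
It follows that $\nn(\hat a)\nn(\hat a)^{-1}\nn(\hat a)\subseteq\nn(\hat a)$, so $D=\nn(\hat a)\hat a^{-1}$ is a subgroup of $G\times A$.

Both projections are injective on $D$. Indeed, a point of $\nn(\hat a)$ sharing a coordinate with $\hat a$ is algebraic over $C\hat a$, so it lies in $M$ and equals $\hat a$. By saturation and Fact~\ref{fact:top}, $D$ contains a definable set $D'$ of dimension $m$. The projection of $D'$ to $A$ has nonempty interior. After translating $D'$ by an element of $D$, we may assume that this projection contains some $A_\gamma$. The part of $D$ above $A_\gamma$ then lies in $D'$, so it is definable. It is the graph of the required $\iota$, over some parameters. The conditions on these parameters are first order, so they can be met in $F$.
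\end{proof}

\begin{lem}\label{lem:mu}
\begin{enumerate}
\item If the operations of $G$ are continuous, then $\mu_G$ is the intersection of the $F$-definable neighborhoods of $e$ in $G$.
\item If $H\leq G$ is $F$-definable, then $\mu_H=\mu_G\cap H$ and $\mu_GH\cap G(F)=H(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A large subgroup contains a neighborhood of a generic point, so it is open. Conversely, the homomorphism $\iota^{-1}$ is continuous at a generic point, hence continuous. So each $F$-definable neighborhood of $e$ contains some $\iota^{-1}(A_\gamma)$ with $\gamma\in\Gamma(F)$.

(2) The group $H\cap G_0$ is large in $H$. Applying (1) to $H_0=\iota(H\cap G_0)\leq A$ gives $\mu_{H_0}=\mu_A\cap H_0$, which proves the first equality. The frontier of $H_0$ is a union of cosets of $H_0$ and has smaller dimension, so $H_0$ is closed. Let $g\in\mu_GH\cap G(F)$. Then $g\in G_0(F)H(F)$, so we may assume $g\in G_0(F)$. Now $\iota(g)\in\mu_AH_0\cap A(F)\subseteq\mathrm{cl}(H_0)=H_0$.
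\end{proof}

\subsection{\texorpdfstring{$\mu$}{mu}-stabilizers and standard parts}
For $a\in G$ and $p=\tp(a/F)$, put
\[\Stab^\mu(p)=\{g\in G(F): ga\in\mu\cdot p(\UU)\},\qquad \dim_\mu(p)=\min_{\epsilon\in\mu}\dim(\epsilon a/F).\]
The first set is the stabilizer of $\mu\cdot p(\UU)$ in $G(F)$. By Lemma~\ref{lem:mu}(1), these definitions extend those of \cite{Ye}. We also write $\Stab^\mu(a)$ and $\dim_\mu(a)$, and we indicate the ambient group by a subscript when needed. For $\epsilon\in\mu$ and $g\in G(F)$ we have
\begin{equation}\label{eq:conj}
\Stab^\mu(\epsilon ga)=g\,\Stab^\mu(a)\,g^{-1},\qquad \dim_\mu(\epsilon ga)=\dim_\mu(a).
\end{equation}
If $a$ lies in an $F$-definable subgroup $H$, then Lemma~\ref{lem:mu}(2) gives
\begin{equation}\label{eq:sub}
\Stab^\mu_G(a)=\Stab^\mu_H(a).
\end{equation}

For $K\succeq F$, let $R=\{x\in K: v(x)\geq\gamma\text{ for some }\gamma\in\Gamma(F)\}$. This is a henselian valuation ring containing $F$, with maximal ideal $\{x:v(x)>\Gamma(F)\}$.

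\begin{Def}
The extension $K$ is \textbf{standard} if $F$ maps onto the residue field of $R$. The residue map is then written $\st:R\to F$. A tuple, or its type over $F$, is \textbf{standard} if the tuple lies in a standard extension.
\end{Def}

If $v(t)<\Gamma(F)$, then $F(t)^\alg$ is standard. A standard extension of a standard extension is standard, and so is any tuple algebraic over $F$ and a standard tuple. Standard types are definable \cite[Remark 2.12]{Ye}.

\begin{fact}[{\cite[Theorem 1.2]{KSY}, \cite[Lemma 2.17, Corollary 3.7]{Ye}}]\label{fact:lin}
If $A$ is a linear algebraic group and $\alpha\in A$ is standard, then $\Stab^\mu(\alpha)$ is a Zariski closed subgroup of $A(F)$ of dimension $\dim_\mu(\alpha)$.
\end{fact}

\subsection{Algebraic groups}
Let $B$ be a connected solvable linear algebraic group. It has a series $B=B_0\supset\dots\supset B_d=1$ of connected closed normal subgroups such that $B/B_r\cong\Gm^r$ and $B_{i-1}/B_i\cong\Ga$ for $i>r$. Since $\Ga$-torsors over affine varieties are trivial, there are coordinates $x_1,\dots,x_d$ identifying $B$ with $\Gm^r\times\mathbb A^{d-r}$, such that $x_{\leq i}$ are coordinates on $B/B_i$ and
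\begin{equation}\label{eq:tri}
(gx)_i=u_i(g)\,x_i+w_i(g,x_{<i}).
\end{equation}
Here $u_i,w_i$ are regular functions and $u_i$ has no zeros. Let $q_B$ be the complete type over $F$ of any $b\in B$ with $v(b_i)<\Gamma(F(b_{<i}))$ for all $i$. It is standard.

\begin{lem}\label{lem:q}
If $b\models q_B$ and $g\in B(F)$, then $gb\models q_B$ and $v((gb)_i)-v(b_i)\in\Gamma(F)$. Hence $\Stab^\mu(q_B)=B(F)$, and $B$ has no proper $F$-definable subgroup of finite index.
\end{lem}
\begin{proof}
By \eqref{eq:tri}, $F((gb)_{<i})=F(b_{<i})$ and $v((gb)_i)=v(b_i)+v(u_i(g))$. This proves the first assertion. If $B'$ is an $F$-definable subgroup of finite index, then $b\in B'c$ for some $c\in B(F)$. So $gb\in B'c$, and therefore $g\in B'$, for all $g\in B(F)$.
\end{proof}

A \textbf{Borel subgroup} of a connected algebraic group $L$ is a maximal connected solvable closed linear subgroup. The quotient of $L$ by a Borel subgroup is complete, by the theorems of Chevalley and Borel. As in \cite{KSY}, completeness lets us take standard parts.

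\begin{lem}\label{lem:proper}
Let $A$ be a connected algebraic group, $L$ a connected closed normal subgroup, and $B$ a Borel subgroup of $L$. Let $K$ be standard. If the image of $\alpha\in A(K)$ lies in $(A/L)(R)$, then $\alpha\in\mu_A(K)A(F)B(K)$.
\end{lem}
\begin{proof}
The morphism $A/B\to A/L$ is proper, being \'etale locally a product with $L/B$. By the valuative criterion, $\alpha B\in(A/B)(R)$. The morphism $A\to A/B$ is smooth and surjective, and $R$ is henselian with algebraically closed residue field. So this point lifts to some $r\in A(R)$. Then $\alpha\in rB(K)$ and $r\,\st(r)^{-1}\in\mu_A(K)$.
\end{proof}

\begin{prop}\label{prop:alg}
Fact~\ref{fact:lin} holds for every connected algebraic group $A$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:proper} with $L=A$ and by \eqref{eq:conj}, we may assume that $\alpha$ lies in a Borel subgroup $B$. By \eqref{eq:sub} and Fact~\ref{fact:lin}, $H=\Stab^\mu(\alpha)$ is Zariski closed. Its dimension $d$ is $\dim_\mu(\alpha)$ computed in $B$, which is at least $\dim_\mu(\alpha)$ computed in $A$.

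Suppose that some $\alpha'\in\mu_A\alpha$ lies on an $F$-variety $V\subseteq A$ with $\dim V<d$. Choose a Zariski open $U\ni e$ and an $F$-morphism $f:U\to\mathbb A^d$ that is dominant on $H\cap U$. Some nonzero polynomial $P$ over $\UU$ vanishes on $f(V\alpha'^{-1}\cap U)$. Scale $P$ so that the least valuation of its coefficients is $0$. For $h\in H\cap U$, the set $\mu_Ah$ meets $V\alpha'^{-1}$, so $v(P(f(h)))>\Gamma(F)$. Reducing $P$ modulo $\{x:v(x)>\Gamma(F)\}$, we get a nonzero polynomial over an extension of $F$ that vanishes on a Zariski dense subset of $F^d$. This is impossible.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Finite covers of solvable groups}
The aim of this subsection is Proposition~\ref{prop:cover}. Its hardest case concerns covers of Artin--Schreier type, which we linearize by taking constant terms at infinity.

\begin{lem}\label{lem:poly}
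Suppose that $\mathrm{char}(F)=\ell>0$, and let $\phi:Y\times\VF^\times\to\VF$ be definable. There is a unique finite sum $\sum_j\phi_j(y)t^j$, with exponents $j\in\mathbb N[1/\ell]$ and definable coefficients $\phi_j$, such that for each $y\in Y$,
\[\phi(y,t)-\sum_j\phi_j(y)t^j\to0\quad\text{as }v(t)\to-\infty.\]
\end{lem}
\begin{proof}
Fix $y$, a small model $M$ containing $y$ and the parameters, and $t$ with $v(t)<\Gamma(M)$. The definable closure of $M(t)$ in $\VF$ is the perfect hull of its henselization. This henselization embeds in $M((t^{-1}))$, valued by the composite of the $t^{-1}$-adic valuation with $v$. Thus some $\phi(y,t)^{\ell^k}$ differs from a polynomial in $M[t]$ by an element of valuation $>\Gamma(M)$. Take $\ell^k$-th roots. Since $v(t)<\Gamma(M)$ determines a complete type over $M$, this gives the limit statement for $y$. By compactness, one finite set of exponents works for all $y$. A nonzero sum of this form does not tend to $0$, so the coefficients are unique, hence definable.
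\end{proof}

Write $\mathrm{CT}_t\,\phi=\phi_0$ for the constant term. This operation is linear over the definable functions of $y$.

\begin{lem}\label{lem:I}
Suppose that $\mathrm{char}(F)=\ell>0$. Let $B$ be a connected solvable linear algebraic group, and let $\mathcal P$ be the perfect closure of $\UU[B]$, viewed as a ring of functions on $B$. There is a $\UU$-linear functional $I$ on the definable functions $B\to\VF$ such that:
\begin{enumerate}
\item $I(1)=1$, and $y\mapsto I(\phi_y)$ is $F$-definable for each $F$-definable family $(\phi_y)$;
\item for each definable $\phi$, the function $g\mapsto I(x\mapsto\phi(gx))$ belongs to $\mathcal P$.
\end{enumerate}
\end{lem}
\begin{proof}
Use the coordinates \eqref{eq:tri} and let $I=\mathrm{CT}_{x_1}\circ\dots\circ\mathrm{CT}_{x_d}$. Then (1) is clear. Let $\mathcal F_i$ be the space of finite sums of functions $P(g)\,\phi((gx)_{\leq i})$, where $P\in\mathcal P$ and $\phi$ is definable on $B/B_i$. As $\mathcal F_0=\mathcal P$, it suffices to show that $\mathrm{CT}_{x_i}$ maps $\mathcal F_i$ into $\mathcal F_{i-1}$.

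Expand $\phi$ in its last variable by Lemma~\ref{lem:poly}. For $j=k/\ell^s$ we have $(ut+w)^j=(u^{1/\ell^s}t^{1/\ell^s}+w^{1/\ell^s})^k$, whose constant term is $w^j$. Hence
\[\mathrm{CT}_{x_i}\,\phi((gx)_{\leq i})=\sum_j\phi_j((gx)_{<i})\,w_i(g,x_{<i})^j.\]
The map $(g,x_{<i})\mapsto(g,(gx)_{<i})$ is an automorphism of the affine variety $B\times B/B_{i-1}$. So $w_i(g,x_{<i})$ is a finite sum of products of a regular function of $g$ and a regular function of $(gx)_{<i}$. Since $\ell$-th roots are additive and multiplicative, $w_i^j\in\mathcal F_{i-1}$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:cover}
In any characteristic, let $\pi:E\to B$ be a surjective $F$-definable homomorphism with finite kernel, where $B$ is triangular. Then $E$ has a triangular subgroup that maps onto $B$.
\end{prop}
\begin{proof}
We may assume that $B$ is algebraic. We use induction on the order of $N=\ker\pi$, the case $N=1$ being trivial. The centralizer of $N$ has finite index in $E$, so it maps onto $B$ by Lemma~\ref{lem:q}. We may therefore assume that $N$ is central. If $1<N'<N$, apply the induction hypothesis first to $E/N'\to B$, and then to the preimage in $E$ of the resulting subgroup. Thus we may assume that $N$ has prime order $\ell$.

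It is enough to find an $F$-definable representation $\rho:E\to\mathrm{GL}_k$ that is nontrivial on $N$. Indeed, $(\pi,\rho)$ then identifies $E$ with a definable subgroup $D$ of $B\times\mathrm{GL}_k$. The Zariski closure $\overline D$ has dimension $\dim B$, so $\overline D\to B$ has finite kernel. Hence the identity component $\overline D{}^\circ$ is solvable and maps onto $B$. As $D$ also maps onto $B$, it has finite index in $\overline D$, and $\overline D{}^\circ\subseteq D$ by Lemma~\ref{lem:q}.

To construct $\rho$, list the monomials $M_1,\dots,M_s$ of degree less than $\ell$ in the coordinates of $E$. By interpolation, they span the space of all functions on each coset of $N$.

\emph{Case 1: $\ell\neq\mathrm{char}(F)$.} Fix an embedding $\chi:N\to F^\times$. Let
\[f(x)=\sum_{n\in N}\chi(n)^{-1}M_j(nx),\]
where $j$ is the least index making this sum nonzero. Then $f:E\to\VF^\times$ is $F$-definable and $f(nx)=\chi(n)f(x)$. Since $N$ is central, the formulas $\phi_g(\pi x)=f(gx)/f(x)$, for $g\in E(F)$, and $\psi(\pi x)=f(x)^\ell$ define functions on $B$.

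Let $b\models q_B$. We have $v(\psi(b))=\gamma+\sum r_iv(b_i)$ for some $\gamma\in\Gamma(F)$ and $r_i\in\mathbb Q$. By Lemma~\ref{lem:q}, the same equation holds for $\pi(g)b$, and so $\phi_g(b)^\ell=\psi(\pi(g)b)/\psi(b)$ has valuation in $\Gamma(F)$. Put $\rho(g)=\st(\phi_g(b))\in F^\times$. This does not depend on the realization $b$, and it is a definable function of $g$ because $q_B$ is definable. The identity $\phi_{gh}(b)=\phi_g(\pi(h)b)\,\phi_h(b)$ shows that $\rho$ is a homomorphism. Its restriction to $N$ is $\chi$.

\emph{Case 2: $\ell=\mathrm{char}(F)$.} Fix an isomorphism $\chi:N\to\mathbb F_\ell$. Let
\[f(x)=-\frac{\sum_{n\in N}\chi(n)M_j(nx)}{\sum_{n\in N}M_j(nx)},\]
where $j$ is the least index making the denominator nonzero. Then $f(nx)=f(x)+\chi(n)$. For $g\in E$, the formula $\phi_g(\pi x)=f(gx)-f(x)$ defines a function on $B$. Put $f^\sharp(g)=I(\phi_g)$, with $I$ as in Lemma~\ref{lem:I}. Then $f^\sharp$ is $F$-definable and $f^\sharp(ng)=f^\sharp(g)+\chi(n)$.

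From $\phi_{gh}(x)=\phi_g(\pi(h)x)+\phi_h(x)$ and Lemma~\ref{lem:I}(2), for each $g$ there is $P_g\in\mathcal P$ with
\[f^\sharp(gh)=f^\sharp(h)+P_g(\pi h)\quad\text{for all }h\in E.\]
The ring $\mathcal P$ is the union of a countable chain of finite-dimensional subspaces that are stable under left translation and have bases defined over $F$. By compactness, one of them, say $W$, contains every $P_g$. The span of $f^\sharp$ and $\{P\circ\pi:P\in W\}$ is then a finite-dimensional space of functions on $E$, stable under left translation. This gives an $F$-definable representation of $E$, in which $N$ does not fix $f^\sharp$.
\end{proof}

\subsection{A correspondence with an algebraic group}
\textbf{For the rest of this section, fix $A$, $G_0$ and $\iota$ as in Proposition~\ref{prop:local}.} Let $m=\dim G$, let $\Delta\leq G\times A$ be the graph of $\iota$, and let $\pi_G,\pi_A$ be the two projections of $G\times A$.

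\begin{Def}
A \textbf{sheet} is an $F$-definable set $Z\subseteq G\times A$ such that $\Delta Z=Z$ and $\dim Z\leq m$.
\end{Def}

Both projections are finite-to-one on a sheet. Otherwise, translating by $\Delta$ would give infinite fibers over a set of dimension $m$. In particular, the two coordinates of a point on a sheet are interalgebraic over $F$.

\begin{lem}\label{lem:sheet}
Every $x\in G$ lies in $\pi_G(Z)$ for some sheet $Z$.
\end{lem}
\begin{proof}
Let $g_1,g_2,g_3$ be independent generic points of $G_0$ over $Fx$, and put $x_i=g_ix$. Then $x_1,x_2,x_3$ are independent and generic over $F$. The points $y_{ij}=\iota(x_ix_j^{-1})$ are algebraic over $F(x_i,x_j)$, and $y_{23}=y_{21}y_{31}^{-1}$.

For $i=2,3$, choose a formula $\theta_i(z,u,u')$ over $F$ in the language of rings such that $\theta_i(y_{i1},x_i,x_1)$ holds and $\theta_i$ has finitely many solutions $z$ for every $u,u'$. The tuple $x_1$ satisfies the following formula in $u'$:
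\[\exists z_2,z_3\in A\ \bigl(\theta_2(z_2,x_2,u')\wedge\theta_3(z_3,x_3,u')\wedge y_{23}=z_2z_3^{-1}\bigr).\]
This is a ring formula over $F(x_2,x_3)^\alg$, and $x_1$ is independent from that field over $F$. So it holds on a nonempty Zariski open subset of the locus of $x_1$ over $F$, and therefore at some $F$-point. We obtain $z_i\in A(F(x_i)^\alg)$ with $z_2=y_{23}z_3$.

Put $\zeta_i=(x_i,z_i)$. Then $\zeta_2\in\Delta\zeta_3$ and $\dim(\zeta_2/F)=\dim(\zeta_2/F\zeta_3)=m$. Choose an $F$-definable set $X\ni\zeta_2$ of dimension $m$, and let
\[Z=\{\zeta\in G\times A:\dim(\Delta\zeta\cap X)=m\}.\]
This set is $F$-definable and satisfies $\Delta Z=Z$. It contains $\zeta_3$, so $x\in\pi_G(Z)$. The multiplication map on $\Delta\times X$ has $m$-dimensional fibers over $Z$, so $\dim Z\leq m$.
\end{proof}

Write $\Delta^\zeta=\zeta^{-1}\Delta\zeta$. For $m$-dimensional definable subgroups $D,D'$ of $G\times A$, write $D\sim D'$ if $\dim(D\cap D')=m$. This is an equivalence relation, and it is invariant under conjugation. Hence
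\[\mathcal C=\{\zeta\in G\times A:\Delta^\zeta\sim\Delta\}\]
is an $F$-definable group containing $\Delta$.

\begin{lem}\label{lem:germ}
Every sheet $Z$ is contained in $\mathcal C\cdot Z(F)$.
\end{lem}
\begin{proof}
For $\zeta=(x,z)\in Z$, the group $\Delta^\zeta$ is the graph of a map $\iota_\zeta:x^{-1}G_0x\to A$ that depends only on $\Delta\zeta$. Fix $g\in G$. The nonempty fibers of the partial function $\zeta\mapsto\iota_\zeta(g)$ on $Z$ are unions of cosets of $\Delta$, so they have dimension $m$. Its image is therefore finite, of size at most some $k$ independent of $g$.

Given $\zeta_0,\dots,\zeta_k\in Z$, the domains of the maps $\iota_{\zeta_i}$ intersect in a large subgroup of $G$. At each point of this subgroup two of the maps agree. So two of them agree on a set of dimension $m$, that is, $\Delta^{\zeta_i}\sim\Delta^{\zeta_j}$ for some $i\neq j$. Thus the $F$-definable equivalence relation $\Delta^\zeta\sim\Delta^{\zeta'}$ has at most $k$ classes on $Z$, and each class has an $F$-point. Finally, $\Delta^\zeta\sim\Delta^{\zeta'}$ means that $\zeta\in\mathcal C\zeta'$.
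\end{proof}

Let $\widetilde G$ be the union of all sheets contained in $\mathcal C$. Let $\hat\mu=\mu_\Delta$, which is the graph of $\iota:\mu_G\to\mu_A$.

\begin{prop}\label{prop:tilde}
\begin{enumerate}
\item If $Z,Z'\subseteq\mathcal C$ are sheets, so are $Z'Z^{-1}$ and $Z'Z$. Hence $\widetilde G$ is a group containing $\Delta$.
\item $G=G(F)\cdot\pi_G(\widetilde G)$.
\item $\widetilde G(F)$ normalizes $\hat\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Consider the map $Z'\times Z\to Z'Z^{-1}$ sending $(\zeta',\zeta)$ to $\zeta'\zeta^{-1}$. The fiber through $(\zeta',\zeta)$ contains $(\zeta'\eta,\zeta\eta)$ for every $\eta$ in the $m$-dimensional group $\Delta^{\zeta'}\cap\Delta^\zeta$. So $\dim Z'Z^{-1}\leq m$, and $Z'Z^{-1}$ is a sheet. The same follows for $Z'Z$, because $Z'Z\subseteq Z'(\Delta Z^{-1})^{-1}$.

(2) Let $x\in G$. By Lemma~\ref{lem:sheet}, $x^{-1}=\pi_G(\zeta)$ for a point $\zeta$ on some sheet $Z$. By Lemma~\ref{lem:germ}, $\zeta\zeta_0^{-1}\in\mathcal C$ for some $\zeta_0\in Z(F)$. The set $Z\zeta_0^{-1}\cap\mathcal C$ is a sheet, so $\zeta\zeta_0^{-1}\in\widetilde G$. Now take inverses and project to $G$.

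(3) For $\zeta\in\mathcal C(F)$, the group $\Delta\cap\Delta^\zeta$ is large in both $\Delta$ and $\Delta^\zeta$. Hence $\mu_\Delta=\mu_{\Delta^\zeta}=\zeta^{-1}\mu_\Delta\zeta$.
\end{proof}

We will repeatedly use that an element of $\widetilde G$ is an $F$-point as soon as one of its two coordinates is.

\begin{prop}\label{prop:transfer}
Let $\hat a=(a,\alpha)\in\widetilde G$ be standard. There is an $F$-definable group $E\subseteq\widetilde G$ such that $\pi_G$ and $\pi_A$ have finite kernels on $E$, and map $E(F)$ onto $\Stab^\mu(a)$ and $\Stab^\mu(\alpha)$ respectively. Moreover, $\dim\Stab^\mu(a)=\dim_\mu(a)$.
\end{prop}
\begin{proof}
Let $Z\subseteq\mathcal C$ be a sheet containing $\hat a$. Put $\hat p=\tp(\hat a/F)$ and $T=\hat\mu\cdot\hat p(\UU)$, and let
\[H=\{\eta\in\widetilde G(F):\eta\hat a\in T\}.\]
By Proposition~\ref{prop:tilde}(3), $H$ is the stabilizer of $T$ in $\widetilde G(F)$. It lies in the sheet $Y=ZZ^{-1}$, so both projections have finite kernel on $H$.

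Clearly $\pi_A(H)\subseteq\Stab^\mu(\alpha)$. Conversely, let $h\in\Stab^\mu(\alpha)$, say $h\alpha=\epsilon\alpha'$ with $\epsilon\in\mu_A$ and $\alpha'\equiv\alpha$. Lift $\epsilon$ to $\hat\epsilon\in\hat\mu$, and lift $\alpha'$ to a realization $\hat a'$ of $\hat p$. Then $\eta=\hat\epsilon\hat a'\hat a^{-1}$ belongs to $\widetilde G$ and has second coordinate $h$. So $\eta$ is an $F$-point, and $\eta\in H$. Thus $\pi_A(H)=\Stab^\mu(\alpha)$. The same argument gives $\pi_G(H)=\Stab^\mu(a)$.

Next we show that $H$ is definable in $F$. By Proposition~\ref{prop:alg}, the set
\[S=\{\eta\in Y(F):\pi_A(\eta)\in\Stab^\mu(\alpha)\}\]
is definable, and it contains $H$. The points of the sheet $YZ$ whose second coordinate realizes $\tp(\alpha/F)$ have only finitely many types $q_1,\dots,q_k$ over $F$, since each of these types is realized in the finite fiber above $\alpha$. For every $\eta\in S$, the set $\hat\mu\eta\hat a$ contains a realization of some $q_i$.

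Now $T$ is the directed intersection of the sets $\Delta'X_0$, where $\Delta'$ is a large $F$-definable subgroup of $\Delta$ and $X_0\in\hat p$. Choose one such set $X$ that omits every $q_i$ not contained in $T$. Both $X$ and $T$ are stable under left multiplication by $\hat\mu$. Hence, for $\eta\in S$, we have $\eta\hat a\in X$ if and only if $\eta\hat a\in T$. So $H=\{\eta\in S:\eta\hat a\in X\}$, which is definable because $\hat p$ is. Let $E$ be the $F$-definable group with $E(F)=H$. Then $E\subseteq Y\subseteq\widetilde G$.

Finally, for $\epsilon\in\mu_G$ the point $(\epsilon a,\iota(\epsilon)\alpha)$ lies on $Z$, so its coordinates are interalgebraic over $F$. Therefore $\dim_\mu(a)=\dim_\mu(\alpha)$. By Proposition~\ref{prop:alg}, this equals $\dim\Stab^\mu(\alpha)=\dim E=\dim\Stab^\mu(a)$.
\end{proof}

\subsection{The subgroup \texorpdfstring{$B$}{B}}
Put $\Omega=\pi_A(\widetilde G)$, a subgroup of $A(\UU)$. Among the connected Zariski closed subgroups of $A$ that are defined over $F$ and satisfy $L(\UU)\subseteq\Omega$, choose $L$ of maximal dimension. The abstract group generated by two such subgroups is again one, so $L$ contains them all. Hence $L$ is normalized by $\iota(G_0(F))$. This group is Zariski dense in $A$, so $L$ is normal. Fix a Borel subgroup $B_L$ of $L$.

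\begin{lem}\label{lem:omega}
If $K$ is standard, then $\Omega\cap A(K)\subseteq\mu_A(K)A(F)B_L(K)$.
\end{lem}
\begin{proof}
Let $\alpha\in\pi_A(Z)\cap A(K)$, where $Z\subseteq\mathcal C$ is a sheet, and let $\bar\alpha$ be its image in $A/L$. By Proposition~\ref{prop:alg}, the preimage of $\Stab^\mu(\bar\alpha)$ in $A(F)$ is $L'(F)$ for a Zariski closed subgroup $L'\supseteq L$.

Every element of $\mu_{A/L}$ lifts to $\mu_A$, and every realization of $\tp(\bar\alpha/F)$ lifts to a realization of $\tp(\alpha/F)$. So each $h\in L'(F)$ lies in $\epsilon\alpha'\alpha^{-1}L$ for some $\epsilon\in\mu_A$ and $\alpha'\equiv\alpha$. Thus $L'(F)$ is contained in the $F$-definable set $\pi_A(ZZ^{-1})L$. The same then holds for $L'(\UU)$, and so $L'(\UU)\subseteq\Omega$.

By maximality, $\dim L'=\dim L$. Proposition~\ref{prop:alg} now gives $\dim_\mu(\bar\alpha)=0$. So $\bar\alpha$ is infinitesimally close to an $F$-point, that is, $\bar\alpha\in(A/L)(R)$. We conclude by Lemma~\ref{lem:proper}.
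\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta_0\models q_{B_L}$. By Lemma~\ref{lem:q} and \eqref{eq:sub}, $\Stab^\mu_A(\beta_0)=B_L(F)$. Since $\beta_0\in\Omega$, it lifts to a point of $\widetilde G$, which is standard by interalgebraicity. Proposition~\ref{prop:transfer} gives an $F$-definable group $E\subseteq\widetilde G$ that maps onto $B_L$ with finite kernel. Proposition~\ref{prop:cover} gives a triangular subgroup $\hat B\leq E$ with $\pi_A(\hat B)=B_L$. We define $B=\pi_G(\hat B)$. It is the quotient of $\hat B$ by a finite normal subgroup, so it is triangular.

Let $K$ be standard and $a\in G(K)$. By Proposition~\ref{prop:tilde}(2), we can write $a=ga_1$ with $g\in G(F)$ and $(a_1,\alpha)\in\widetilde G$ for some $\alpha$. Here $\alpha\in A(K)$ by interalgebraicity. Part (2) follows from Proposition~\ref{prop:transfer} and \eqref{eq:conj}.

By Lemma~\ref{lem:omega}, $\alpha=\iota(\epsilon)h\beta$ with $\epsilon\in\mu_G(K)$, $h\in A(F)$ and $\beta\in B_L(K)$. Lift $\beta$ to $(b,\beta)\in\hat B(K)$. Then $(\epsilon^{-1}a_1b^{-1},h)\in\widetilde G$, so $g'=\epsilon^{-1}a_1b^{-1}$ belongs to $G(F)$. Hence
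\[a=(g\epsilon g^{-1})\cdot gg'\cdot b,\]
which proves (3). By \eqref{eq:conj} and \eqref{eq:sub}, $\Stab^\mu(a)$ is conjugate to $\Stab^\mu_B(b)$. The latter is Zariski closed in $B(F)$ by Fact~\ref{fact:lin}. This proves (1).

By (1), the identity component of $\Stab^\mu(a)$ is triangular. Conversely, for any triangular subgroup $B'$ we have $B'(F)=\Stab^\mu(q_{B'})$, by Lemma~\ref{lem:q} and \eqref{eq:sub}. In particular, two triangular subgroups satisfying (1) are each conjugate to a Zariski closed subgroup of the other. Being connected and of the same dimension, they are conjugate. This proves (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $K$ be standard and $a\in G(K)$. If $\tp(a/F)$ is bounded, then $a\in R^n$. As $G$ is closed with continuous operations, $\st(a)\in G(F)$ and $a\in\mu\cdot\st(a)$. Conversely, $\mu\cdot G(F)$ consists of points bounded over $F$. By Theorem~\ref{thm:main}(2), a standard type is therefore unbounded exactly when its $\mu$-stabilizer is infinite.

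It follows that every nontrivial triangular subgroup $B'$ is unbounded, since it carries the type $q_{B'}$. Applied to the identity component of $\Stab^\mu(p)$, this gives the first assertion.

Let $C_\gamma=\{x\in G:v(x_i)\geq\gamma\text{ for all }i\}$. Take $K=F(t)^\alg$ with $v(t)<\Gamma(F)$. By Theorem~\ref{thm:main}(3), $G(K)=C_{v(t)}(K)B(K)$. Since $F\prec K$, we get $G=C_\gamma B$ for some $\gamma\in\Gamma(F)$. If $G$ is unbounded, then $B\neq1$, so $B$ contains $\Ga$ or $\Gm$. The converse was shown in the previous paragraph.
\end{proof}

\section{Examples}\label{sec:ex}
The first two examples concern the formulation of Theorem~\ref{thm:main}. The last two show what happens for definable types that are not standard.

\begin{eg}\label{ex:scramble}
Let $G=\{(x,0):v(x)\geq0\}\cup\{(x,1):v(x)<0\}$, with the group law that adds first coordinates. This group is closed in $\VF^2$ and has continuous operations. It is definably isomorphic to $\Ga$, so it is the $\mu$-stabilizer of its type at infinity. It is not a constructible subset of $\VF^2$.
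\end{eg}

\begin{eg}
Stabilizers can be disconnected. Suppose that $\mathrm{char}(F)\neq2$, and let $a=(t^2,t)\in\Ga\times\Gm$ with $v(t)<\Gamma(F)$. If $(c,u)\cdot a\in\mu\cdot(s^2,s)$, then $\st(s^2/t^2)=1$ and $\st(s/t)=u$, so $u=\pm1$. Conversely, both signs are obtained by solving $s^2=t^2+c$. Hence $\Stab^\mu(a)=F\times\{\pm1\}$.
\end{eg}

Recall that $x$ realizes the generic type of the valuation ring $\mathcal O$ over $F$ if $v(\sum c_ix^i)=\min_i v(c_i)$ for all $c_i\in F$. This type is definable.

\begin{eg}\label{ex:cone}
Suppose that $\mathrm{char}(F)\neq2$. Let $x$ realize the generic type of $\mathcal O$ over $F$, and let $v(s)<\Gamma(F(x))$. The type of $a=(s,sx,sx^2)\in\Ga^3$ is definable and unbounded, so $\dim_\mu(a)>0$. If $c=(c_0,c_1,c_2)\in\Stab^\mu(a)$, then $a+c'$ lies on the cone $X_0X_2=X_1^2$ for some $c'\in c+\mu$. This reads
\[c_2'-2c_1'x+c_0'x^2=\bigl((c_1')^2-c_0'c_2'\bigr)/s.\]
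So $v(c_2-2c_1x+c_0x^2)>\Gamma(F)$, which forces $c=0$. Thus $\Stab^\mu(a)$ is trivial.
\end{eg}

\begin{eg}\label{ex:nondef}
We give a definable type whose $\mu$-stabilizer is not definable. It is built from a transcendental power series, a device used in \cite{HL} to produce stably dominated types that are not strongly stably dominated.

Let $F_0=\mathbb C((t^{\mathbb R}))$ with $v(t)=1$. The series $\varphi(X)=\sum_k t^kX^k/k!$ lies in the Tate algebra over $F_0$ and is transcendental over $F_0(X)$. Let $p_0$ be the type over $F_0$ of $(X,\varphi(X))$, for the Gauss valuation. Since $F_0$ is maximally complete with value group $\mathbb R$, the polynomials in two variables of any bounded degree have a basis $(P_i)$ over $F_0$ such that $p_0(x,y)$ implies
\begin{equation}\label{eq:basis}
v\Bigl(\sum_i c_iP_i(x,y)\Bigr)=\min_i v(c_i)
\end{equation}
for all $c_i\in F_0$. By quantifier elimination, $p_0$ is definable. Choose $F\succ F_0$ such that $J=\{c\in F:v(c)>\mathbb R\}$ is nonzero. The canonical extension $p$ of $p_0$ to $F$ is determined by \eqref{eq:basis} for $c_i\in F$. We claim that, in $\Ga^2$,
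\[\Stab^\mu(p)=J\times J.\]

Let $(x,y)\models p$, and let $c,d\in\UU$ have valuation $>\mathbb R$. Then $P_i(x+c,y+d)-P_i(x,y)$ has valuation $>\mathbb R$, so $(x+c,y+d)$ also satisfies \eqref{eq:basis}. This shows both that $\mu+p(\UU)=p(\UU)$ and that $J\times J\subseteq\Stab^\mu(p)$.

Conversely, let $(c,d)\in\Stab^\mu(p)$. Then $(x+c,y+d)\models p$, and in particular $v(c)\geq0$. Let $\varphi_n$ be the truncation of $\varphi$ in degree $n\geq2$. As $p$ implies $v(y-\varphi_n(x))>n$, we get
\[v\bigl(\varphi_n(x+c)-\varphi_n(x)-d\bigr)>n.\]
Since $x$ realizes the generic type of $\mathcal O$ over $F$, every coefficient of this polynomial in $x$ has valuation $>n$. The coefficient of $x$ is $t\sum_{k=1}^{n-1}(tc)^k/k!$, which has valuation $2+v(c)$. As $n$ is arbitrary, $c\in J$. The constant coefficient $\varphi_n(c)-1-d$ then gives $d\in J$. This proves the claim.

The set $\{\gamma\in\Gamma(F):\gamma>\mathbb R\}$ has no infimum, so $J$ is not definable, by o-minimality of $\Gamma$. For an unbounded example, add a third coordinate $s$ with $v(s)<\Gamma(F(x,y))$. The resulting type on $\Ga^3$ is definable, and its $\mu$-stabilizer is $J\times J\times F$.
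\end{eg}

Theorem~\ref{thm:main} and Example~\ref{ex:nondef} leave the following problem.

\begin{question}
For which definable types $p$, other than the standard ones, is $\Stab^\mu(p)$ definable?
\end{question}

\end{document}
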